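\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title{\bfseries\normalsize A SHORT PROOF OF THE NON-CENTRAL LIMIT THEOREMS FOR
RANDOM FIELDS SUBORDINATED TO CHI-SQUARED RANDOM FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
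A short proof is given of the non-central limit theorems of Leonenko,
Ruiz-Medina and Taqqu for integrals of non-linear functions of long-range
dependent chi-squared random fields. The functional is tested against the
exponentials of linear statistics of the underlying Gaussian field. These
expectations have a closed form, and their convergence, together with that of
the variance, leads directly to the multiple Wiener-It\^o limit. One argument
serves every Laguerre rank and every bounded domain, and it requires only the
regular variation of the covariance. For rank one, the series representation and
the characteristic function then follow from Parseval's identity. Some of the
original formulae are corrected.
\end{abstract}

\section{Introduction}

This paper is concerned with integrals, over growing domains, of non-linear
functions of Gamma-correlated and chi-squared random fields with long-range
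dependence. Non-Gaussian limits under long-range dependence go back to
Rosenblatt (1961). For functions of Gaussian processes and fields, the theory is
due to Taqqu (1975, 1979) and to Dobrushin and Major (1979). With Gamma
marginals, Laguerre polynomials take the place of Hermite polynomials (see, for
example, Berman, 1984). Leonenko, Ruiz-Medina and Taqqu (2015), cited below as
LRT, proved a reduction principle for Gamma-correlated fields on $\R^d$. Their
main result is the non-central limit theorem for chi-squared fields and
functions of Laguerre rank one or two. It describes the limit by multiple
Wiener-It\^o integrals and, for rank one, by its characteristic function. All
our references to LRT are to the arXiv version of April 2015.

LRT obtain the characteristic function from Fredholm determinants and analytic
continuation, under a domination hypothesis on the slowly varying function
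(their Condition A3). For the Wiener-It\^o representations they treat the two
ranks separately, expand the Laguerre polynomial in Hermite polynomials, and
prove convergence of spectral kernels. This uses a Tauberian theorem, and hence
smoothness of the slowly varying function and of the spectral density. Kernel
convergence under spectral assumptions is also the method of D\"uker,
Ruiz-Medina and Zoubouloglou (2026). The method of Dobrushin and Major (1979),
carried out for vector-valued lattice fields by Major (2019), starts from the
covariance alone and covers every rank. It requires the vague convergence of the
rescaled spectral measures, a bound on the high frequencies, and a limit theorem
for multiple integrals whose random measure varies. Two other arguments stay in
the spatial domain. Convergence of cumulants (Rosenblatt, 1961; Taqqu, 1975; see
also Leonenko, Maini, Nourdin and Pistolato, 2026) is quick in the second chaos,
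that is, for rank one, but relies on the limit being determined by its moments.
Convergence to Wick powers, as in Xu (2018), compares the field with
mollifications, and so involves a second scale and an estimate of the smoothing
error.

The proof given here needs none of these steps. Let $S_T$ be the normalized
integral of a Laguerre polynomial of the field, and let $X_T(\f)$ be a linear
statistic of the rescaled Gaussian field. We write down
\[
\E\,e^{\ii X_T(\f)},\qquad \E\big[S_T\,e^{\ii X_T(\f)}\big],\qquad \E S_T^2 .
\]
Each is an explicit expression in the covariance, and converges by dominated
convergence. The proposed limit has the same three expressions, with the
covariance replaced by $\|\x\|^{-\alpha}$. An elementary Hilbert space lemma
shows that this is enough. The spectrum of the given field never appears, and no
approximation of $S_T$ has to be constructed or estimated. Condition A3, the
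smoothness assumptions and the Dirichlet regularity of the domain are not used.

The idea behind that lemma is not new. It is the Radon-Riesz principle, that
weak convergence and convergence of norms imply strong convergence, in the form
for varying measures found in Hutchinson (1986) and in Ambrosio, Gigli and
Savar\'e (2005, Section 5.4). Janson (1995) identifies limit laws for random
regular graphs by a similar matching of second moments. Testing against
exponentials is the $\mathcal T$-transform of white noise analysis (Potthoff and
Streit, 1991). What we contribute is the observation that these ideas reduce the
non-central limit theorem to the three formulae above. We have not found this
proof in the literature.

Section \ref{sec:fields} introduces the random fields, and Section
\ref{sec:red} contains the reduction principle. The main result, Theorem
\ref{th:main}, is proved in Section \ref{sec:limit}. Series representations and
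the characteristic function are deduced in Section \ref{sec:series}. The
formulae of LRT need a constant factor and a sign corrected (Remark
\ref{rem:lrt}), and their series for rank two has to be replaced (Remark
\ref{rem:series}). Their closing section, on the L\'evy measure of the rank-one
limit, is not revisited.

\section{Gamma-correlated random fields}\label{sec:fields}

Throughout, $\D\subset\R^d$ is a bounded Borel set of Lebesgue measure $|\D|>0$,
and $\D(T)=\{T\x:\x\in\D\}$. Random fields are assumed measurable.

For $\beta>0$, let $p_\beta(u)=u^{\beta-1}e^{-u}/\Gamma(\beta)$, $u>0$, and
$(\beta)_k=\Gamma(\beta+k)/\Gamma(\beta)$. The Laguerre polynomials are given by
\begin{equation}\label{gen}
\sum_{k=0}^\infty L_k^{(\beta-1)}(u)\,t^k
=(1-t)^{-\beta}\exp\Big(-\frac{tu}{1-t}\Big),\qquad |t|<1,
\end{equation}
and the functions $e_k=[k!/(\beta)_k]^{1/2}L_k^{(\beta-1)}$, $k\ge0$, form an
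orthonormal basis of $L^2(p_\beta)$ (Bateman and Erd\'elyi, 1953, Chapter 10). A
real function $F=\sum_{q\ge0}C_qe_q\in L^2(p_\beta)$ has \emph{Laguerre rank}
$k$ if $k$ is the first index $q\ge1$ with $C_q\ne0$.

We call $\{\xi(\x),\ \x\in\R^d\}$ \emph{Gamma-correlated}, with correlation
function $\gamma$, if each $\xi(\x)$ has density $p_\beta$ and
\begin{equation}\label{orth}
\E[e_k(\xi(\x))\,e_m(\xi(\y))]=\delta_{k,m}\,\gamma^k(\|\x-\y\|),\qquad k,m\ge0.
\end{equation}
This includes the fields with Hille-Hardy bivariate densities considered by LRT.
Long-range dependence is expressed as follows.

\medskip\noindent
\textbf{Condition A1.} $\gamma(t)=t^{-\delta}\mathcal L(t)$ for $t>0$, where
$0<\delta<d$ and $\mathcal L$ is slowly varying at infinity.

\medskip
The next bound is the only estimate on slowly varying functions that we need.

\begin{lemma}\label{lem:potter}
Let $b(t)=t^{-a}\mathcal L(t)$, with $a>0$, $\mathcal L$ slowly varying and
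$|b|\le1$. Then $b(Ts)/b(T)\to s^{-a}$ as $T\to\infty$, for each $s>0$. For
every $a'\in(a,2a)$ there are $M$ and $T_0$ such that
\[
|b(Ts)/b(T)|\le M(1+s^{-a'}),\qquad s>0,\quad T\ge T_0 .
\]
\end{lemma}

\begin{proof}
The limit is the definition of slow variation. By Potter's bound (Bingham,
Goldie and Teugels, 1987, Theorem 1.5.6), there is $T_0$ such that $b>0$ on
$[T_0,\infty)$ and $b(u)/b(v)\le2\max\{1,(u/v)^{-a'}\}$ for $u,v\ge T_0$. This
settles the case $Ts\ge T_0$. If $Ts<T_0\le T$, then
$|b(Ts)|/b(T)\le1/b(T)\le2(T/T_0)^{a'}/b(T_0)\le2s^{-a'}/b(T_0)$.
\end{proof}

\subsection{The chi-squared random fields}

Let $\Y=(Y_1,\dots,Y_r)$ consist of independent copies of a Gaussian field $Y$,
and put
\[
\chi_r^2(\x)=\tfrac12\|\Y(\x)\|^2,\qquad \x\in\R^d .
\]

\noindent
\textbf{Condition A2.} The field $Y$ is centered, and
$\E[Y(\x)Y(\y)]=B(\|\x-\y\|)$, where $B(0)=1$ and
$B(t)=t^{-\alpha}\mathcal L(t)$ for $t>0$, with $0<\alpha<d/2$ and $\mathcal L$
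slowly varying at infinity.

\medskip
For chi-squared fields we always take $\beta=r/2$, and we write
\[
\kappa_k=2^{-k}\,[k!\,(r/2)_k]^{-1/2},\qquad\text{so that}\quad
\kappa_1=\frac1{\sqrt{2r}},\quad
\kappa_2=\frac14\Big[r\Big(\frac r2+1\Big)\Big]^{-1/2}.
\]
The following is a form of the classical Hankel transform of the Laguerre
functions.

\begin{lemma}\label{lem:gauss}
Let $(\N,X)$ be a centered Gaussian vector, with $\N$ standard in $\R^r$ and $X$
real, and let $\h=\E[X\N]$. Then
\[
\E\big[e_k(\tfrac12\|\N\|^2)\,e^{\ii X}\big]
=\kappa_k\,\|\h\|^{2k}\,e^{-\E X^2/2}.
\]
\end{lemma}

\begin{proof}
Since $X-\langle\h,\N\rangle$ is independent of $\N$, we may assume
$X=\langle\h,\N\rangle$. The standard normal density at $\y\in\R^r$, multiplied
by the right-hand side of (\ref{gen}) at $u=\|\y\|^2/2$, is the normal density
with covariance $(1-t)I$. Hence, for $-1/4<t<1/4$,
\[
\sum_{k=0}^\infty t^k\,
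\E\big[L_k^{(r/2-1)}(\tfrac12\|\N\|^2)\,e^{\ii X}\big]=e^{-(1-t)\|\h\|^2/2}.
\]
Termwise integration is allowed because Cauchy's estimate on the circle
$|t|=1/4$ gives $|L_k^{(r/2-1)}(u)|\le(4/3)^{r/2}4^ke^{u/3}$. Now compare the
coefficients of $t^k$.
\end{proof}

Take $X=\langle\mathbf v,\Y(\x)\rangle$, with $\mathbf v\in\R^r$, and apply
Lemma \ref{lem:gauss} to $\N=\Y(\y)$ and to $\N=\Y(\x)$. The uniqueness of
Fourier transforms yields
$\E[e_k(\chi_r^2(\y))\mid\Y(\x)]=B^{2k}(\|\x-\y\|)\,e_k(\chi_r^2(\x))$. Thus
$\chi_r^2$ is Gamma-correlated with $\gamma=B^2$, and Condition A2 implies
Condition A1 with $\delta=2\alpha$.

\section{Reduction principle for Gamma-correlated random fields}\label{sec:red}

Fix $k\ge1$ with $k\delta<d$. For $F$ of Laguerre rank $k$ and large $T$, define
\begin{equation}\label{ST}
S_T(F)=\frac{1}{T^d\,\gamma^{k/2}(T)}
\Big[\int_{\D(T)}F(\xi(\x))\,d\x-C_0T^d|\D|\Big],
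\qquad
a_k^2=\int_\D\int_\D\frac{d\x\,d\y}{\|\x-\y\|^{k\delta}} .
\end{equation}
The functional studied by LRT is $S_T(F)/a_k$. The argument below is that of
Taqqu (1975), written as an application of dominated convergence.

\begin{theorem}\label{th:red}
Let $\xi$ be Gamma-correlated and satisfy Condition A1, and let
$F\in L^2(p_\beta)$ have Laguerre rank $k$, with $k\delta<d$. Then, as
$T\to\infty$,
\[
\E\,S_T(e_k)^2\longrightarrow a_k^2,\qquad
\E\,[S_T(F)-C_kS_T(e_k)]^2\longrightarrow0 .
\]
In particular, if one of $S_T(F)$ and $C_kS_T(e_k)$ converges in distribution,
the other has the same limit.
\end{theorem}

\begin{proof}
Put $\gamma_T(\x)=\gamma(T\|\x\|)/\gamma(T)$. From (\ref{orth}) and
$|\gamma|\le1$,
\begin{align*}
\E\,S_T(e_k)^2&=\int_\D\int_\D\gamma_T^k(\x-\y)\,d\x\,d\y,\\
\E\,[S_T(F)-C_kS_T(e_k)]^2&\le\Big(\sum_{q>k}C_q^2\Big)
\int_\D\int_\D|\gamma_T(\x-\y)|^k\,|\gamma(T\|\x-\y\|)|\,d\x\,d\y .
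\end{align*}
For $\x\ne\y$ the integrands tend to $\|\x-\y\|^{-k\delta}$ and to $0$. Lemma
\ref{lem:potter}, with $a=\delta$ and $ka'<d$, bounds both by the integrable
function $M^k(1+\|\x-\y\|^{-a'})^k$.
\end{proof}

\section{Limit theorem for every Laguerre rank and Wiener-It\^o stochastic
integral representation}\label{sec:limit}

We begin with the criterion for convergence in distribution.

\begin{lemma}\label{lem:crit}
Let $f\mapsto X_T(f)$ and $f\mapsto X(f)$ be linear maps from a real vector
space $V$ to real random variables. Let $S_T$ and $S$ be real and square
integrable, with $S$ measurable with respect to
$\mathcal G=\sigma(X(f):f\in V)$. Suppose that, as $T\to\infty$, for every
$f\in V$,
\[
\mathrm{(a)}\ \ \E\,e^{\ii X_T(f)}\to\E\,e^{\ii X(f)},\qquad
\mathrm{(b)}\ \ \E[S_Te^{\ii X_T(f)}]\to\E[Se^{\ii X(f)}],\qquad
\mathrm{(c)}\ \ \E S_T^2\to\E S^2 .
\]
Then $S_T$ converges in distribution to $S$.
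\end{lemma}

\begin{proof}
The finite sums $P=\sum_lw_le^{\ii X(f_l)}$, $w_l\in\mathbb C$, are dense in
$L^2(\mathcal G)$. Indeed, by the uniqueness of Fourier transforms, a variable
orthogonal to all of them has zero conditional expectation given any finite
number of the $X(f)$, and so vanishes.

Fix such a $P$ and put $P_T=\sum_lw_le^{\ii X_T(f_l)}$. On expanding the square,
(a)--(c) give $\E|S_T-P_T|^2\to\E|S-P|^2$. By (a) and linearity, the vector
$(X_T(f_l))_l$ converges in distribution to $(X(f_l))_l$, and hence
$\operatorname{Re}P_T$ to $\operatorname{Re}P$. Therefore, for real $z$,
\[
\limsup_{T\to\infty}\big|\E\,e^{\ii zS_T}-\E\,e^{\ii zS}\big|
\le2|z|\,(\E|S-P|^2)^{1/2},
\]
and the right-hand side can be made as small as we wish.
\end{proof}

To describe the limit, write
$\widehat u(\bl)=\int e^{-\ii\langle\bl,\x\rangle}u(\x)\,d\x$, let $\mathcal S$
be the space of real Schwartz functions on $\R^d$, and set
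\[
R(\x)=\|\x\|^{-\alpha},\qquad
G(d\bl)=\frac{d\bl}{\nu(\alpha)\|\bl\|^{d-\alpha}},\qquad
\nu(\alpha)=\frac{\pi^{d/2}2^\alpha\,\Gamma(\alpha/2)}{\Gamma((d-\alpha)/2)} .
\]
It is classical that $R$ is the Fourier transform of $G$ (Stein, 1970, Chapter
V). We prove the form that we need.

\begin{lemma}\label{lem:riesz}
Let $f\in\mathcal S$ and $q\ge1$, and let $u\in L^1(\R^d)$ be real, with
$u(\x)u(\y)R^q(\x-\y)$ integrable on $\R^{2d}$. Then
\begin{align}
\int e^{\ii\langle\bl,\x\rangle}\widehat f(\bl)\,G(d\bl)&=(R*f)(\x),
\label{r1}\\
\int|\widehat u(\bl_1+\dots+\bl_q)|^2\prod_{i=1}^qG(d\bl_i)
&=\iint u(\x)u(\y)R^q(\x-\y)\,d\x\,d\y .\label{r2}
\end{align}
\end{lemma}

\begin{proof}
Let $G^{(n)}$ be the finite measure with density
\[
\frac1{\Gamma(\alpha/2)}\int_0^nt^{\alpha/2-1}(4\pi t)^{-d/2}
e^{-\|\bl\|^2/(4t)}\,dt .
\]
Its Fourier transform is
$R^{(n)}(\x)=\Gamma(\alpha/2)^{-1}\int_0^nt^{\alpha/2-1}e^{-t\|\x\|^2}dt$, so
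both identities hold for $G^{(n)}$ and $R^{(n)}$, by Fubini's theorem. As
$n\to\infty$, the density of $G^{(n)}$ increases to that of $G$, and $R^{(n)}$
increases to $R$. Use monotone convergence on the left of (\ref{r2}), and
dominated convergence in the other three integrals.
\end{proof}

Let $\HH_q$ be the real Hilbert space of functions $g\in L^2(G^{\otimes q})$
with $g(-\,\cdot)=\overline g$. Let $Z_1,\dots,Z_r$ be independent complex
Gaussian white noises on $\R^d$, with $Z_j(-A)=\overline{Z_j(A)}$ and
$\E|Z_j(A)|^2=|A|$. For a multi-index $\n=(n_1,\dots,n_r)$ with $|\n|=q$, let
$j_1\le\dots\le j_q$ list each $j$ exactly $n_j$ times, and put
\[
I_\n(g)=\frac1{\nu(\alpha)^{q/2}}\int_{\R^{qd}}'g(\bl_1,\dots,\bl_q)
\prod_{i=1}^q\frac{Z_{j_i}(d\bl_i)}{\|\bl_i\|^{(d-\alpha)/2}},\qquad g\in\HH_q .
\]
The prime excludes the diagonals $\bl_i=\pm\bl_l$, as usual. We write $W_j(h)$
for the single integral with respect to $Z_j$. Only the defining properties of
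these integrals are used (Major, 1981; Janson, 1997). The $W_j$ are independent
centered Gaussian processes with $\E[W_j(h)W_j(h')]=\langle h,h'\rangle$. The
map $I_\n$ is linear and bounded from $\HH_q$ to $L^2$, and for symmetric $g$,
\begin{equation}\label{iso}
\E[I_\n(g)I_{\n'}(g)]=\delta_{\n,\n'}\,\n!\,\|g\|^2,\qquad \n!=n_1!\cdots n_r! .
\end{equation}
If $(\psi_p)$ is orthonormal in $\HH_1$, the variables
$\varepsilon_{jp}=W_j(\psi_p)$ are independent and standard normal, and It\^o's
formula states that
\begin{equation}\label{ito}
I_\n(\psi_{p_1}\otimes\dots\otimes\psi_{p_q})
={:}\,\varepsilon_{j_1p_1}\cdots\varepsilon_{j_qp_q}\,{:}\ .
\end{equation}
The colons mean that each power $\varepsilon_{jp}^s$ is replaced by the Hermite
polynomial $H_s(\varepsilon_{jp})$. Since
$\E[H_s(\varepsilon)e^{\ii t\varepsilon}]=(\ii t)^se^{-t^2/2}$, it follows by
linearity and continuity that
\begin{equation}\label{expo}
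\E[I_\n(g)\,e^{\ii X}]=\ii^{q}\,e^{-\E X^2/2}\,
\langle g,h_{j_1}\otimes\dots\otimes h_{j_q}\rangle,
\qquad X=\sum_{j=1}^rW_j(h_j).
\end{equation}

The kernel of the limit is
$g_q(\bl_1,\dots,\bl_q)=\widehat{1_\D}(\bl_1+\dots+\bl_q)$. If $2k\alpha<d$,
then Lemma \ref{lem:riesz} and Fubini's theorem show that $g_{2k}\in\HH_{2k}$
and that, for $f_1,\dots,f_{2k}\in\mathcal S$,
\begin{equation}\label{kernel}
\|g_{2k}\|^2=a_k^2,\qquad
\langle g_{2k},\widehat f_1\otimes\dots\otimes\widehat f_{2k}\rangle
=\int_\D\prod_{i=1}^{2k}(R*f_i)(\x)\,d\x ,
\end{equation}
where $a_k$ is given by (\ref{ST}) with $\delta=2\alpha$.

\begin{theorem}\label{th:main}
Assume Condition A2, and let $F\in L^2(p_{r/2})$ have Laguerre rank $k$, with
$0<\alpha<d/(2k)$. Then, as $T\to\infty$,
\[
S_T(F)=\frac1{T^{d-k\alpha}\mathcal L^k(T)}
\Big[\int_{\D(T)}F(\chi_r^2(\x))\,d\x-C_0T^d|\D|\Big]
\ \xrightarrow{\ d\ }\ C_k\,S^{(k)},
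\]
where
\begin{equation}\label{limit}
S^{(k)}=(-1)^k\kappa_k\sum_{|\m|=k}\frac{k!}{\m!}\,I_{2\m}(g_{2k}).
\end{equation}
The variable $S^{(k)}$ has mean zero and variance $a_k^2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:red}, it suffices to treat
$S_T=S_T(e_k)=B(T)^{-k}\int_\D e_k(\chi_r^2(T\x))\,d\x$. We apply Lemma
\ref{lem:crit} with $S=S^{(k)}$, $V=\mathcal S^r$ and
\[
X_T(\f)=B(T)^{-1/2}\sum_{j=1}^r\int f_j(\x)Y_j(T\x)\,d\x,\qquad
X(\f)=\sum_{j=1}^rW_j(\widehat f_j).
\]
The functions $\widehat f$, $f\in\mathcal S$, include the smooth compactly
supported elements of $\HH_1$, and so are dense in $\HH_1$. By (\ref{ito}),
$S^{(k)}$ is therefore measurable with respect to the $X(\f)$.

Put $R_T(\x)=B(T\|\x\|)/B(T)$. By Lemma \ref{lem:potter} and dominated
convergence,
\begin{equation}\label{conv}
R_T*\f\longrightarrow R*\f\quad\text{pointwise and boundedly on }\R^d .
\end{equation}

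(a) The variables $X_T(\f)$ and $X(\f)$ are centered Gaussian. By (\ref{conv})
and (\ref{r2}), their variances satisfy
\[
\sigma_T^2=\int\langle\f,R_T*\f\rangle\,d\x\ \longrightarrow\
\int\langle\f,R*\f\rangle\,d\x=\sigma^2 .
\]

(b) We have $\E[X_T(\f)\Y(T\x)]=B(T)^{1/2}(R_T*\f)(\x)$, so Lemma
\ref{lem:gauss} gives
\[
\E\big[S_T\,e^{\ii X_T(\f)}\big]
=\kappa_k\,e^{-\sigma_T^2/2}\int_\D\|(R_T*\f)(\x)\|^{2k}\,d\x .
\]
On the other hand, (\ref{expo}), (\ref{kernel}) and the multinomial theorem give
\[
\E\big[S^{(k)}e^{\ii X(\f)}\big]
=\kappa_k\,e^{-\sigma^2/2}\int_\D\sum_{|\m|=k}\frac{k!}{\m!}
\prod_{j=1}^r(R*f_j)^{2m_j}\,d\x
=\kappa_k\,e^{-\sigma^2/2}\int_\D\|(R*\f)(\x)\|^{2k}\,d\x .
\]
The first expression tends to the second, by (\ref{conv}).

(c) Theorem \ref{th:red} gives $\E S_T^2\to a_k^2$. By (\ref{iso}) and
(\ref{kernel}),
\[
\E\,(S^{(k)})^2=a_k^2\,\kappa_k^2\,(k!)^2\sum_{|\m|=k}\prod_{j=1}^r
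\binom{2m_j}{m_j}=a_k^2 ,
\]
because the sum is the coefficient of $t^k$ in $(1-4t)^{-r/2}$, namely
$4^k(r/2)_k/k!$.
\end{proof}

\begin{remark}\label{rem:lrt}
Write $K(\bl,\D)=\widehat{1_\D}(\bl)/|\D|$, as in LRT. For $k=1$ and $k=2$,
formula (\ref{limit}) reads
\begin{align*}
S^{(1)}&=-\frac{|\D|}{\nu(\alpha)\sqrt{2r}}\sum_{j=1}^r\int_{\R^{2d}}'
K(\bl_1+\bl_2,\D)\,
\frac{Z_j(d\bl_1)Z_j(d\bl_2)}{(\|\bl_1\|\,\|\bl_2\|)^{(d-\alpha)/2}},\\
S^{(2)}&=\frac{\kappa_2\,|\D|}{\nu(\alpha)^2}\sum_{j,l=1}^r\int_{\R^{4d}}'
K\Big(\sum_{i=1}^4\bl_i,\D\Big)\,
\frac{Z_j(d\bl_1)Z_j(d\bl_2)Z_l(d\bl_3)Z_l(d\bl_4)}
{\prod_{i=1}^4\|\bl_i\|^{(d-\alpha)/2}} .
\end{align*}
These are the two representations of LRT, Section 5, with two corrections.
First, their functional $S_T(F)/a_k$ converges to $(C_k/a_k)S^{(k)}$, and the
factor $C_k/a_k$ is missing from their formulae. Second, they give the terms
$j=l$ of $S^{(2)}$ a minus sign, which comes from their Hermite expansion of
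$e_2$. The sign should be plus: for $r=1$, for instance,
$e_2(y^2/2)=\kappa_2(y^4-6y^2+3)=\kappa_2H_4(y)$.
\end{remark}

\section{Series representations and the characteristic function}
\label{sec:series}

Let $\mathcal K_\alpha$ be the integral operator on $L^2(\D)$ with kernel
$\|\x-\y\|^{-\alpha}$. For $\alpha<d/2$ this kernel is symmetric and square
integrable. Hence $\mathcal K_\alpha$ has an orthonormal basis of real
eigenfunctions $\phi_p$, with eigenvalues $\mu_p$ arranged by decreasing
modulus, and $\sum_p\mu_p^2=a_1^2$.

\begin{theorem}\label{th:series}
The following series converge in mean square. In each of them, the
$\varepsilon_{jp}$ are independent standard normal variables.
\begin{itemize}
\item[(i)] For $0<\alpha<d/2$, all the $\mu_p$ are positive, and
\begin{equation}\label{ser1}
S^{(1)}=-\frac1{\sqrt{2r}}\sum_{j=1}^r\sum_{p=1}^\infty
\mu_p\,(\varepsilon_{jp}^2-1).
\end{equation}
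\item[(ii)] Let $0<\alpha<d/(2k)$. Choose $f_p\in\mathcal S$ such that
$(\widehat f_p)$ is an orthonormal basis of $\HH_1$, and put
$b_{p_1\dots p_{2k}}=\int_\D\prod_{i=1}^{2k}(R*f_{p_i})\,d\x$. Then
\begin{equation}\label{serk}
S^{(k)}=(-1)^k\kappa_k\sum_{l_1,\dots,l_k=1}^r\ \sum_{p_1,\dots,p_{2k}\ge1}
b_{p_1\dots p_{2k}}\
{:}\prod_{i=1}^k\varepsilon_{l_ip_{2i-1}}\varepsilon_{l_ip_{2i}}\,{:}\ .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) Extend $\phi_p$ by zero outside $\D$. Polarizing (\ref{r2}) with $q=1$ gives
$\langle\widehat\phi_p,\widehat\phi_{p'}\rangle=\mu_p\delta_{p,p'}$ in $\HH_1$.
So $\mu_p>0$, and the functions $\psi_p=\mu_p^{-1/2}\widehat\phi_p$ are
orthonormal. Parseval's identity in $L^2(\D)$ gives
\begin{equation}\label{pars}
g_2(\bl_1,\bl_2)
=\int_\D e^{-\ii\langle\bl_1,\x\rangle}e^{-\ii\langle\bl_2,\x\rangle}\,d\x
=\sum_{p=1}^\infty\mu_p\,\psi_p(\bl_1)\psi_p(\bl_2)
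\end{equation}
pointwise, and also in $\HH_2$, since $\sum_p\mu_p^2<\infty$. Apply (\ref{ito})
to each term.

(ii) The $f_p$ exist by the Gram-Schmidt procedure. By (\ref{kernel}), the
numbers $b_{p_1\dots p_{2k}}$ are the coefficients of $g_{2k}$ in the product
basis, and they are symmetric in their indices. By (\ref{ito}), the inner sum in
(\ref{serk}) is therefore $I_{2\m}(g_{2k})$, where $m_j$ counts the $l_i$ equal
to $j$. Each $\m$ arises $k!/\m!$ times.
\end{proof}

By (\ref{pars}), the numbers $\nu(\alpha)\mu_p/|\D|$ are the non-zero
eigenvalues of the kernel $K(\bl_1-\bl_2,\D)$ with respect to
$\|\bl\|^{\alpha-d}d\bl$. Thus (\ref{ser1}) is the rank-one series of LRT,
Section 6. It also yields the characteristic function of their Section 4.

\begin{corollary}
Let $0<\alpha<d/2$. For every real $z$, with the principal branch of the power,
\begin{equation}\label{chf}
\E\,e^{\ii zS^{(1)}}=\prod_{p=1}^\infty e^{\ii rz\mu_p/\sqrt{2r}}
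\Big(1+\frac{2\ii z\mu_p}{\sqrt{2r}}\Big)^{-r/2}.
\end{equation}
For $|z|<\sqrt{r/2}\,/\mu_1$, this equals
\[
\exp\Big(\frac r2\sum_{m=2}^\infty\frac{(-2\ii z/\sqrt{2r})^m}{m}\,c_m\Big),
\qquad
c_m=\int_{\D^m}\frac{d\x_1\cdots d\x_m}
{\|\x_1-\x_2\|^\alpha\|\x_2-\x_3\|^\alpha\cdots\|\x_m-\x_1\|^\alpha}.
\]
\end{corollary}

\begin{proof}
Formula (\ref{chf}) follows from (\ref{ser1}) and independence. Expanding the
logarithms gives the power series, with $\sum_p\mu_p^m$ in place of $c_m$.
Finally, $c_m$ is the inner product in $L^2(\D^2)$ of the kernels of
$\mathcal K_\alpha$ and $\mathcal K_\alpha^{m-1}$, which is $\sum_p\mu_p^m$.
\end{proof}

Since $c_m\ge\mu_1^m$, the power series diverges for $|z|>\sqrt{r/2}\,/\mu_1$.
For such $z$, the formula of LRT must be read as its analytic continuation
(\ref{chf}).

\begin{remark}\label{rem:series}
For rank two, (\ref{serk}) replaces the series of LRT, Section 6, which does not
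converge. To see this, let $\alpha<d/4$, and let $\phi_n'$ and $\mu_n'$ be the
eigenfunctions and eigenvalues of $\mathcal K_{2\alpha}$. The proof of (i), with
$q=2$ in (\ref{r2}), gives $\mu_n'>0$ and
$g_4=\sum_n\mu_n'\,\varphi_n\otimes\varphi_n$, where the functions
$\varphi_n=(\mu_n')^{-1/2}\,\widehat{\phi_n'}(\bl_1+\bl_2)$ are orthonormal in
$\HH_2$. We have $\sum_n(\mu_n')^2<\infty$, while Parseval's identity gives
\[
\sum_n\mu_n'=\iint\sum_n|\widehat{\phi_n'}(\bl_1+\bl_2)|^2\,G(d\bl_1)G(d\bl_2)
=|\D|\,G(\R^d)^2=\infty .
\]
The series of LRT is built on this diagonal expansion of $g_4$. It is a constant
multiple of $\sum_n\mu_n'\eta_n$, where
\[
\eta_n=\sum_{j\ne l}U_{jn}U_{ln}-\sum_jU_{jn}^2,\qquad
U_{jn}=\sum_p\gamma_{pn}(\varepsilon_{jpn}^2-1),\qquad
\sum_p\gamma_{pn}^2=1,
\]
and all the $\varepsilon_{jpn}$ are independent and standard normal. Since
$\E U_{jn}^2=2$ and $\E U_{jn}^4\le60$, the $\eta_n$ are independent, with mean
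$-2r$ and bounded variances. Hence $\sum_n\mu_n'(\eta_n+2r)$ converges almost
surely, and $\sum_n\mu_n'\eta_n=-\infty$. With the sign corrected as in Remark
\ref{rem:lrt}, the sum is $+\infty$.
\end{remark}

{\small
\section*{References}
\begin{itemize}
\item[] Ambrosio, L., Gigli, N., Savar\'e, G., 2005. \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, Basel.
\item[] Bateman, H., Erd\'elyi, A., 1953. \emph{Higher Transcendental
Functions}, Vol.~II. McGraw-Hill, New York.
\item[] Berman, S.M., 1984. Sojourns of vector Gaussian processes inside and
outside spheres. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 529--542.
\item[] Bingham, N.H., Goldie, C.M., Teugels, J.L., 1987. \emph{Regular
Variation}. Cambridge University Press, Cambridge.
\item[] Dobrushin, R.L., Major, P., 1979. Non-central limit theorems for
non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete}
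\textbf{50}, 27--52.
\item[] D\"uker, M.-C., Ruiz-Medina, M.D., Zoubouloglou, P., 2026. A
Dobrushin-Major-Taqqu theorem for Hilbert space-valued random variables.
arXiv:2611.06011.
\item[] Hutchinson, J.E., 1986. Second fundamental form for varifolds and the
existence of surfaces minimising curvature. \emph{Indiana Univ. Math. J.}
\textbf{35}, 45--71.
\item[] Janson, S., 1995. Random regular graphs: asymptotic distributions and
contiguity. \emph{Combin. Probab. Comput.} \textbf{4}, 369--405.
\item[] Janson, S., 1997. \emph{Gaussian Hilbert Spaces}. Cambridge University
Press, Cambridge.
\item[] Leonenko, N., Maini, L., Nourdin, I., Pistolato, F., 2026. Limit
theorems for anisotropic functionals of stationary Gaussian fields with Gneiting
covariance function. arXiv:2603.07188.
\item[] Leonenko, N.N., Ruiz-Medina, M.D., Taqqu, M.S., 2015. Non-central limit
theorems for random fields subordinated to Gamma-correlated random fields.
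arXiv:1504.00813. Journal version: \emph{Bernoulli} \textbf{23} (2017),
3469--3507.
\item[] Major, P., 1981. \emph{Multiple Wiener-It\^o Integrals}. Lecture Notes
in Mathematics 849. Springer, Berlin.
\item[] Major, P., 2019. Non-central limit theorem for non-linear functionals of
vector valued Gaussian stationary random fields. arXiv:1901.04086.
\item[] Potthoff, J., Streit, L., 1991. A characterization of Hida
distributions. \emph{J. Funct. Anal.} \textbf{101}, 212--229.
\item[] Rosenblatt, M., 1961. Independence and dependence. \emph{Proc. Fourth
Berkeley Symp. Math. Statist. Probab.} \textbf{2}, 431--443.
\item[] Stein, E.M., 1970. \emph{Singular Integrals and Differentiability
Properties of Functions}. Princeton University Press, Princeton.
\item[] Taqqu, M.S., 1975. Weak convergence to fractional Brownian motion and to
the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{31}, 287--302.
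\item[] Taqqu, M.S., 1979. Convergence of integrated processes of arbitrary
Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 53--83.
\item[] Xu, W., 2018. Sharp convergence of nonlinear functionals of a class of
Gaussian random fields. arXiv:1810.03850.
\end{itemize}
}

\end{document}
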